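\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\gen}{\operatorname{gen}}

\begin{document}
\title{Regular ternary quadratic forms of discriminants 405 and 1620}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jagy, Kaplansky and Schiemann reduced the classification of regular ternary quadratic forms to a list of 913 candidates. Fourteen of them have been known to be regular only under the generalized Riemann hypothesis. We remove this hypothesis for two of the fourteen, $2x^2+5y^2+11z^2+2yz+2xz+xy$ and $5x^2+8y^2+11z^2-4yz+xz+2xy$. The proof applies a larger sieve to Kneser neighbors, and uses the recently obtained zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions.
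\end{abstract}

\maketitle

\section{Introduction}

A positive definite integral quadratic form is called {\it regular} if it represents every positive integer that it represents over $\z_p$ for all primes $p$. The notion is due to Dickson \cite{Di}. Watson \cite{W} proved that there are only finitely many classes of primitive regular ternary forms. In 1997, Jagy, Kaplansky and Schiemann \cite{JKS} showed that there are at most 913, and proved that all but 22 forms on their list are regular. Oh \cite{Oh} settled eight of the 22 in 2011. Lemke Oliver \cite{LO}, extending the method of Ono and Soundararajan \cite{OS}, proved that the other fourteen are regular if the generalized Riemann hypothesis (GRH) holds for Dirichlet $L$-functions and modular $L$-functions. As far as we know, none of the fourteen has been settled without GRH.

Classifications in higher rank start from the ternary list. For triangular forms that list is complete \cite{KO}, and Kim \cite{K} used it to find the regular triangular forms of every rank $\ge4$. He did the same for diagonal quadratic forms \cite{K1}. For general quadratic forms, the fourteen candidates are the first obstacle.

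We settle the candidates of discriminants 405 and 1620,
\begin{align*}
f_1&=2x^2+5y^2+11z^2+2yz+2xz+xy,\\
f_2&=5x^2+8y^2+11z^2-4yz+xz+2xy.
\end{align*}

\begin{thm} \label{thmmain}
The forms $f_1$ and $f_2$ are regular. More precisely, a positive integer $n$ is represented by $f_1$ if and only if it is not of the form $9^k(3j+1)$ or $9j+3$. It is represented by $f_2$ if and only if, in addition, $n\not\equiv2\pmod 4$.
\end{thm}

Besides classical results, the proof depends on the following two theorems. The first is at present a preprint; see also \cite{Liu}.

\begin{thm}[OpenAI \cite{OAI}] \label{thmzero}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{thm}

\begin{thm}[Mosunov and Jacobson \cite{MJ}] \label{thmtable}
If $-d$ is a fundamental discriminant with $0<d<2^{40}$, then $L(1,\chi_{-d})>0.17$.
\end{thm}

Their tabulation is unconditional, and the minimum is about $0.17070$, at $d=107415709003$. We use no computer search for integers missed by $f_1$ or $f_2$.

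The usual analytic approach bounds the Fourier coefficients of a cusp form of weight $3/2$ \cite{DS}. Without GRH the saving is small, and it leaves a range far too long to check. We argue differently. If $f_1$ or $f_2$ were irregular, there would be a squarefree integer $n$ all of whose representations by the genus of $\langle5,27,27\rangle$ lie in one class, and this class carries only $1/27$ of the mass. For each prime $p$ that splits in $K=\q(\sqrt{-5n})$, these representations are then confined to few planes modulo $p$. Counting pairs of them shows that $K$ has very few small split primes. This step combines the idea of Gallagher's larger sieve \cite{Ga} with the setting of Linnik's ergodic method (see \cite{EMV}). It contradicts Theorem \ref{thmzero} once $n>4\cdot10^{12}$. For smaller $n$ we count the representations by $\langle5,27,27\rangle$ directly, and find fewer than the class number of $K$ requires.

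Both estimates rely on the smallness of the proportion $1/27$. We do not settle the other twelve candidates.

In Section \ref{secpre}, we reduce Theorem \ref{thmmain} to the nonexistence of what we call exceptional integers. Section \ref{secexc} studies their arithmetic. Section \ref{seczero} derives explicit inequalities from Theorem \ref{thmzero}. Large exceptional integers are excluded in Section \ref{seclarge}, and the remaining ones in Section \ref{secsmall}.

\section{Preliminaries} \label{secpre}

We use the language of lattices as in \cite{OM}, with quadratic map $Q$ and bilinear form $B$ satisfying $B(v,v)=Q(v)$. The number of representations of $n$ by a lattice $M$ is $r(n,M)$. Its average over the classes $M'$ of the genus, with weights $1/|O(M')|$, is $r(n,\gen M)$. The sum of these weights is the {\it mass}. We write $x_+=\max(x,0)$.

For a positive integer $n$, put
$$
R(n)=\{(c,a,b)\in\z^3 : 5c^2+3a^2+3b^2=4n\}.
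$$
In an element of $R(n)$, either all entries are even, or $c$ and exactly one of $a,b$ are odd. The set $R(n)$ is stable under sign changes and under interchanging $a$ and $b$. If $(c,a,b)\in R(n)$ and $4\mid c+a$, then $R(n)$ also contains
$$
\sigma(c,a,b)=\left(\frac{3a-c}4,\ \frac{5c+a}4,\ b\right).
$$

Let $N$ be the lattice of the form
$$
2x^2+xy+2y^2+3z^2=\tfrac14\left(5(x+y)^2+3(x-y)^2+3(2z)^2\right).
$$
By the mass formula \cite{CS}, its genus has mass $1/8=1/|O(N)|$, so $N$ has class number one. Moreover $N_p$ is universal for $p\ne3$, and $N_3\simeq\langle2,3,3\rangle$. Hence $R(n)\neq\emptyset$ for every squarefree $n\not\equiv1\pmod 3$.

We call $n$ {\it exceptional} if it is squarefree, $n\equiv2\pmod3$, and every $(c,a,b)\in R(n)$ satisfies $a\equiv b\equiv0\pmod3$.

\begin{prop} \label{propred}
If there is no exceptional integer, then Theorem \ref{thmmain} holds.
\end{prop}

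\begin{proof}
We have $4f_1=5c^2+3a^2+3b^2$, where
$$
(c,a,b)=(x+y+2z,\ y-x+2z,\ 2z-2y).
$$
This substitution has determinant 12. Its image is therefore the set of triples with $c\equiv a$, $b\equiv0\pmod2$ and $a+b+c\equiv0\pmod3$. Call a triple {\it good} if $c\equiv\pm a\pm b\pmod3$ for some choice of signs. Then $f_1$ represents $n$ if and only if $R(n)$ has a good element.

Since $f_2=f_1(2y-z,x,z)$, the form $f_2$ is the restriction of $f_1$ to the sublattice $x\equiv z\pmod2$. In particular it represents four times every value of $f_1$. If $f_1(x,y,z)$ is odd and $x\not\equiv z\pmod2$, then $x$ and $y$ are even, so $c$ is even and $c\equiv a\pmod4$. Hence $f_2$ represents an odd integer $n$ whenever $R(n)$ has a good element whose entries are not all congruent modulo 4.

The conditions in the theorem are necessary over $\z_3$ and $\z_2$. Indeed, there is no triple for $n\equiv1\pmod3$, every triple for $9\mid n$ is divisible by 3, and no triple for $n\equiv3\pmod9$ is good. Also, an even value of $f_2$ has $x,z$ even, and so is divisible by 4.

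Conversely, let $n=s^2n_0$, with $n_0$ squarefree, satisfy the condition for $f_1$. Then $n_0\not\equiv1\pmod3$, so we may choose $v=(c,a,b)\in R(n_0)$. If $n_0\equiv2\pmod3$, we choose it with $3\nmid b$, which is possible because $n_0$ is not exceptional. Suppose that $n$ is odd and the entries of $v$ are congruent modulo 4. Then they are all $2$ modulo 4. We change a sign so that $a\equiv c\pmod8$, and replace $v$ by $\sigma(v)$, which has an odd first entry and the same $b$.

Now $sv$ is good. This is clear if $3\mid s$. If $3\nmid s$, then either $n_0\equiv2\pmod3$ and $3\nmid bc$, or $n_0\equiv6\pmod9$, $3\mid c$ and $3\nmid ab$. So $f_1$ represents $n$, and so does $f_2$ if $n$ is odd. If $4\mid n$, apply the result for $f_1$ to $n/4$.
\end{proof}

\section{Exceptional integers} \label{secexc}

From now on $n$ is an exceptional integer, and $M=\langle5,27,27\rangle$.

\subsection{Concentration in one class}

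\begin{lem} \label{lemshape}
We have $5\nmid n$ and $n\equiv1,2\pmod4$. The elements of $R(n)$ are the triples $(2c,6a,6b)$ with $5c^2+27a^2+27b^2=n$, and in each of them $a\equiv b\not\equiv c\pmod2$.
\end{lem}

\begin{proof}
Let $(c,a,b)\in R(n)$, so that $3\mid a$, $3\mid b$ and $3\nmid c$. If $4\mid c+a$, the second entry of $\sigma(c,a,b)$ is prime to 3, which is impossible. By symmetry, none of $c\pm a$, $c\pm b$ is divisible by 4. Thus all entries are even and $a\equiv b\not\equiv c\pmod4$. This proves everything except $5\nmid n$.

If $5\mid n$, then $a+bi=\pi(a'+b'i)$ with $\pi=2\pm i$ and $a',b'\in6\z$, and $4n/5=c^2+3a'^2+3b'^2$. Replace $(c,a')$ by $((c+3a')/2,(c-a')/2)$, which preserves $c^2+3a'^2$, and multiply by $\pi$ again. We obtain an element of $R(n)$ whose last two entries are not both divisible by 3, a contradiction.
\end{proof}

Put $d=20n$ and $K=\q(\sqrt{-d})$. Then $-d$ is the discriminant of $K$. Let $\chi$ be its character and $h=\sqrt d\,L(1,\chi)/\pi$ its class number. Note that $\chi(2)=\chi(5)=0$ and $\chi(3)=-1$.

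\begin{lem} \label{lemconc}
We have $r(n,M)=2h$, and no other class in $\gen M$ represents $n$.
\end{lem}

\begin{proof}
By Siegel's formula \cite{Si}, the average number of representations of $n$ by a ternary genus of determinant $D$ is $2\pi\sqrt{n/D}\,\prod_p\alpha_p$. Here $D=45/4$ for $N$ and $D=3645$ for $M$. For both lattices,
$$
\alpha_3=2,\qquad \alpha_5=\frac45,\qquad \alpha_p=\frac{1-p^{-2}}{1-\chi(p)p^{-1}}\quad(p>5).
$$
Since $n\equiv1,2\pmod4$, we have $\alpha_2=3/4$ for $N$ and $\alpha_2=1/2$ for $M$. The product over $p>5$ equals $25L(1,\chi)/(2\pi^2)$. Therefore
$$
r(n,N)=2h,\qquad r(n,\gen M)=\frac{2h}{27}.
$$
Lemma \ref{lemshape} gives $r(n,M)=|R(n)|=r(n,N)$. The mass of $\gen M$ is $27/16$ by \cite{CS}, and $|O(M)|=16$. So the class of $M$ carries $1/27$ of the mass, and it accounts for the whole of $r(n,\gen M)$.
\end{proof}

\subsection{Neighbors}

Let $p>5$ be a prime. Each of the $p+1$ isotropic lines $l$ in $M/pM$ determines a Kneser neighbor $M(l)\in\gen M$, with
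$$
pM(l)\subset M,\qquad M\cap M(l)=\{v\in M: v\perp l\}.
$$
We call $l$ {\it returning} if $M(l)\simeq M$, and let $\ell_p$ be the number of returning lines. A vector of norm $n$ in $M$ is orthogonal to exactly $1+\chi(p)$ isotropic lines. By Lemma \ref{lemconc}, {\it all of these lines are returning}.

\begin{lem} \label{lemell}
We have $\ell_p\le(p+53\sqrt p)/27$.
\end{lem}

\begin{proof}
The lattice $M_2$ is unimodular of rank 3, and every other localization has a Jordan component of rank at least 2. Hence $\gen M$ is a single spinor genus \cite[92:5, 93:20, 102:9]{OM}.

The neighbor operator $T_p$ acts on functions on the classes, and is self-adjoint for the weights $1/|O(M')|$. These functions are automorphic forms on a definite quaternion algebra modulo its center, and $T_p$ is the Hecke operator. One-dimensional constituents factor through the spinor norm, so they give only the constants, with eigenvalue $p+1$. The other constituents correspond to cusp forms of weight 2 by \cite{JL}. Their eigenvalues are at most $2\sqrt p$ in absolute value \cite{De}.

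Let $\mathbf 1_M$ be the indicator function of the class of $M$. Its projection to the constants carries $1/27$ of its squared norm. So
$$
\ell_p=\frac{\langle T_p\mathbf 1_M,\mathbf 1_M\rangle}{\langle\mathbf 1_M,\mathbf 1_M\rangle}\le\frac{p+1}{27}+\frac{26}{27}\cdot2\sqrt p,
$$
and the lemma follows.
\end{proof}

\begin{lem} \label{lemsmallp}
We have $\chi(7)=\chi(11)=-1$. Let $p\equiv1\pmod4$ be a prime with $5<p<113$ and $p\ne37$. Then $\chi(p)\ne1$, and if $p\mid n$, then $p\mid c$ for every vector $(c,a,b)\in M$ of norm $n$.
\end{lem}

\begin{proof}
Put $e=(1,0,0)$. Let $l$ be a returning line for a prime $p>5$, and let $e'$ be the image of $e$ under an isometry $M\to M(l)$. Write $pe'=(c,a,b)\in M$. Since $B(e',M_5)\subset5\z_5$, both $a$ and $b$ are divisible by 5. Hence $(p-c)(p+c)=135k$, where $k$ is a sum of two squares. If $k=0$, then $e\in M(l)$, so $l\perp e$.

Suppose that $k>0$. Then $\gcd(p-c,p+c)$ divides 2. After changing the sign of $c$, we have $p+c=A'$ and $p-c=27C'$, where $A',C'$ are sums of two squares with $A'C'=5k$. They are both even, since otherwise $2p\equiv1+27\equiv0\pmod4$. So $p=A+27C$, where $A,C$ are positive sums of two squares and $5\mid AC$. The only such primes below 113 are $37,47,59,67,79,107$.

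For the primes in the statement, every returning line is thus orthogonal to $e$. If $p=7$ or $11$, there is no such isotropic line, so $\chi(p)=-1$. Let $p\equiv1\pmod4$, and let $v=(c,a,b)$ have norm $n$. If $p\mid n$, then $v$ spans a returning line, so $p\mid c$. If $\chi(p)=1$, then $v$ is orthogonal to both isotropic lines in $e^\perp$, so $p\mid a$ and $p\mid b$. This cannot hold for every $v$, because the nonzero integer $a^2+b^2$ is also a sum of two squares that are not both divisible by $p$.
\end{proof}

\subsection{A larger sieve}

Put $\Lambda_K(k)=(1+\chi(k))\Lambda(k)$, where $\Lambda$ is the von Mangoldt function, and
$$
W(k)=\left(\frac{54}{k+53\sqrt k}-\frac1h\right)_+.
$$

\begin{prop} \label{propsieve}
We have $\sum_{k>350}\Lambda_K(k)W(k)\le2.05\log d-6$.
\end{prop}

\begin{proof}
Fix $c_0$ with $5c_0^2\equiv n\pmod{27}$. Let $V$ be the set of vectors $(c,a,b)\in M$ of norm $n$ with $c\equiv c_0\pmod{27}$. It contains one vector from each pair $\pm v$, so $|V|=h$. For distinct $v,w\in V$, the Gram determinant $D(v,w)=n^2-B(v,w)^2$ lies in $(0,n^2]$. By Lemma \ref{lemshape}, $B(v,w)\equiv n\pmod{54}$, so $108\mid D(v,w)$.

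Let $\chi(p)=1$, and let $e_p(v,w)$ be the number of isotropic lines modulo $p$ orthogonal to both $v$ and $w$. If $e_p\ge1$, the two vectors lie in a degenerate plane modulo $p$. If $e_p=2$, they are proportional modulo $p$. In either case $p^{e_p}\mid D(v,w)$. Hence
\begin{equation} \label{eqpair}
\sum_{\chi(p)=1}e_p(v,w)\log p\le\log\frac{n^2}{108}<2\log d-10.67.
\end{equation}
Let $n_l$ be the number of $v\in V$ orthogonal to $l$. Then $\sum_l n_l=2h$, and $n_l=0$ unless $l$ is returning. By the Cauchy--Schwarz inequality,
$$
\sum_{v\ne w}e_p(v,w)=\sum_ln_l^2-2h\ge\frac{4h^2}{\ell_p}-2h.
$$
By Lemma \ref{lemell}, the left side is thus at least $2h^2W(p)$. Summing \eqref{eqpair} over all pairs, we see that the split primes contribute at most $2\log d-10.67$ to the sum in the proposition.

The ramified primes contribute at most $W(350)\log d<0.05\log d$. Squares of primes contribute at most $\sum_{p\ge19}108\log p/(p^2+53p)<3.3$, by partial summation from $\sum_{p\le x}\log p<1.02x$ \cite{RS}. Higher powers contribute less than $1.1$, by comparison with a geometric series for each $p$.
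\end{proof}

\section{Consequences of the zero-free half-plane} \label{seczero}

\subsection{An explicit inequality}

We adapt the positivity argument used for discriminant bounds \cite{Po,Od} to the strip $1/8\le\Re s\le7/8$. Put $E=\{2,4,5,8,9\}$.

\begin{lem} \label{lemexp}
Let $\psi$ be an even, continuous, piecewise smooth function with nonnegative Fourier transform. Assume that $\psi$ and $\psi'$ are $O(e^{-(1/8+\epsilon)|u|})$ for some $\epsilon>0$, and that $\psi(0)-\psi(u)\le\mu u$ for $u\ge0$. Then
$$
\sum_{k\notin E}\frac{\Lambda_K(k)\psi(\log k)}{k^{7/8}+k^{1/8}}\le\psi(0)\left(\frac{\log d}4-3.07\right)+4.3\mu+\int_0^\infty\psi(u)e^{u/8}\,du.
$$
\end{lem}

\begin{proof}
Put $F(u)=\psi(u)/(2\cosh(3u/8))$ and $\Phi(s)=\int_{-\infty}^\infty F(u)e^{(s-1/2)u}du$. Weil's explicit formula for $\zeta_K$ (see \cite{Po,Od}) reads
\begin{multline*}
\sum_k\frac{\Lambda_K(k)}{\sqrt k}F(\log k)+\frac12\sum_\rho\Phi(\rho)=F(0)\left(\frac{\log d}2-\gamma-\log8\pi\right)\\
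+\int_0^\infty\frac{F(0)-F(u)}{2\sinh(u/2)}\,du+2\int_0^\infty F(u)\cosh\frac u2\,du,
\end{multline*}
where $\rho$ runs over the nontrivial zeros and $\gamma$ is Euler's constant. By Theorem \ref{thmzero} and the functional equation, $1/8\le\Re\rho\le7/8$. On the edges of this strip, $\Re\Phi$ is half the Fourier transform of $\psi$. So $\Re\Phi\ge0$ in the strip by the maximum principle, and we may discard the zeros.

Put
$$
g_0=\frac{1-\operatorname{sech}(3u/8)}{2\sinh(u/2)},\qquad g_1=\frac{\operatorname{sech}(3u/8)}{2\sinh(u/2)},\qquad g_2=\frac{e^{-u/4}-e^{-u/2}}{\cosh(3u/8)}.
$$
With all integrals over $(0,\infty)$, the right side of the explicit formula equals
$$
\frac{\psi(0)}2\left(\frac{\log d}2-\gamma-\log8\pi+\int(g_0-g_2)\right)+\frac12\int(\psi(0)-\psi)(g_1+g_2)+\int\psi e^{u/8}.
$$
Here $\int g_0<0.511$, $\int g_2=16\pi/3-16$ and $\int u(g_1+g_2)<5.23$. Finally, since $\psi(u)\ge\psi(0)-\mu u$, the terms with $k\in E$ on the left sum to at least $1.054\psi(0)-1.649\mu$.
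\end{proof}

\subsection{A lower bound for $L(1,\chi)$}

Under GRH, explicit bounds of the following kind are given in \cite{LLS}. Put
$$
S=\sum_{13\le p\le3000}\frac{1+\chi(p)}p+0.8\sum_{3000<p\le20000}\frac{1+\chi(p)}p.
$$

\begin{prop} \label{propL}
We have $L(1,\chi)\ge0.119\,d^{-0.00653}e^S$.
\end{prop}

\begin{proof}
Let $g(u)=e^{-u/8}/u$, and define an even function $\psi$ by
$$
\psi(u)=\begin{cases}0.000135(16-u)^2-g(16)&\text{if}\ \ 0\le u\le16,\\ -g(u)&\text{if}\ \ u\ge16.\end{cases}
$$

We first show that its Fourier transform is nonnegative. Put $\nu=-g'(16)=3e^{-2}/256$, $\beta=0.00432/\nu=2.7239\ldots$ and $x=16t$. Integrating by parts twice gives
\begin{equation} \label{eqFT}
\frac{t^2}\nu\int_0^\infty\psi(u)\cos tu\,du=\beta\left(1-\frac{\sin x}x\right)+(1-\cos x)-\int_{16}^\infty(1-\cos tu)\frac{g''(u)}\nu\,du.
\end{equation}
The last integral is taken against a probability measure. The mean of $(u/16)^2$ for this measure is
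$$
\frac53+\frac{2e^2}3\int_2^\infty\frac{e^{-y}}y\,dy=1.9075\ldots<\lambda^2,\qquad\text{where}\ \ \lambda^2=1+\frac\beta3=1.9079\ldots.
$$
The function $y\mapsto1-\cos(\min(\sqrt y,\pi))$ is concave and nondecreasing, and it majorizes $1-\cos\sqrt y$. By Jensen's inequality, the last integral in \eqref{eqFT} is at most $1-\cos(\min(\lambda x,\pi))$.

For $0\le x\le\pi/\lambda$, Taylor expansion now shows that \eqref{eqFT} is at least
$$
\frac{x^4}{24}\left(\lambda^4\Bigl(1-\frac{\pi^2}{30}\Bigr)-1-\frac\beta5\right)\ge0.
$$
The same estimate shows that the first two terms on the right of \eqref{eqFT} sum to at least 2 at $x=\pi/\lambda$. This sum increases up to $x=\pi$, and for $x\ge\pi$ it is at least $\beta(1-\frac1{2\pi})>2$. So \eqref{eqFT} is nonnegative for all $x$.

Next put
$$
H(u)=1+\frac{u\,\psi(u)e^{u/8}}{1+e^{-3u/4}}.
$$
Since $\psi\ge-g$, we have $H\ge0$. Also $H\ge1$ for $u\le\log3000$, where $\psi\ge0$, and $H\ge0.8$ for $u\le\log20000$.

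Apply Lemma \ref{lemexp} to $\psi(u)e^{-\epsilon|u|}$ with $\mu=0.00432+\epsilon\psi(0)$, and add
$$
\log\zeta_K(1+\epsilon)=\sum_k\frac{\Lambda_K(k)}{k^{1+\epsilon}\log k}
$$
to both sides. As $\epsilon\to0$,
$$
\log\zeta_K(1+\epsilon)-\int_{16}^\infty\frac{e^{-\epsilon u}}u\,du\longrightarrow\log L(1,\chi)+\gamma+\log16.
$$
We have $\psi(0)=0.02610\ldots$ and $\int_0^{16}\psi e^{u/8}du=-0.10206\ldots$. Therefore
$$
\log L(1,\chi)\ge\sum_{k\in E}\frac{\Lambda_K(k)}{k\log k}+\sum_{k\notin E}\frac{\Lambda_K(k)H(\log k)}{k\log k}-3.1862-0.00653\log d.
$$
The first sum is $44/45$. In the second, the terms $k=16,25,32,49,64,81,121,125$ give more than $0.0819$, and the primes give at least $S$. Since $44/45+0.0819-3.1862>\log0.119$, the proposition follows.
\end{proof}

\section{Exceptional integers exceeding $4\cdot10^{12}$} \label{seclarge}

\begin{prop} \label{proplarge}
There is no exceptional integer $n>4\cdot10^{12}$.
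\end{prop}

\begin{proof}
For $T\ge16$, let $\psi_T(u)=1-3t+2t^3$ if $t=|u|/T\le1$, and $\psi_T(u)=0$ otherwise. This is a positive multiple of the autocorrelation of the function $x$ on $[-T/2,T/2]$, so its Fourier transform is nonnegative. It is negative exactly for $t_0<t<1$, where $t_0=(\sqrt3-1)/2=0.366\ldots$.

Apply Lemma \ref{lemexp} with $\mu=3/T$, discard the nonnegative terms, and multiply by $-e^{-T/8}$. With $\alpha=T/8$ and $u=\log k$, we obtain
\begin{multline} \label{eqlower}
\sum_{t_0T<u\le T}\frac{\Lambda_K(k)}k|\psi_T(u)|e^{(u-T)/8}\\
\ge\frac{24(\alpha-2)^2}{\alpha^3}+e^{-\alpha}\left(10.26+\frac{24}\alpha-\frac{96}{\alpha^3}-\frac{\log d}4\right).
\end{multline}

Now let $n>4\cdot10^{12}$, so that $\log d>32$, and take $T=0.49\log d+0.65$. Then $\alpha>2.04$ and $e^{t_0T}>350$. Proposition \ref{propL} gives $e^T\le45.3h$. Hence
\begin{equation} \label{eqW}
kW(k)\ge\frac{54}{1+53e^{-u/2}}-45.3e^{u-T}.
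\end{equation}

First, assume that $\alpha\le8$. For $t_0\le t\le1$ one has
$$
\frac{54}{1+53e^{-8t}}-45.3e^{-16(1-t)}\ge185(3t-1-2t^3)e^{-2(1-t)}.
$$
(The best constant is about $189.1$, attained near $t=0.78$.) Since $T\ge16$, it follows from \eqref{eqW} that $kW(k)\ge185|\psi_T(u)|e^{(u-T)/8}$ throughout the sum in \eqref{eqlower}. Expressing $\log d$ through $\alpha$, we deduce from Proposition \ref{propsieve} that
\begin{equation} \label{eqfalse}
185\left(\frac{24(\alpha-2)^2}{\alpha^3}+e^{-\alpha}\Bigl(10.59+\frac{24}\alpha-\frac{96}{\alpha^3}-4.082\alpha\Bigr)\right)\le33.47\alpha-8.7.
\end{equation}
This inequality is false on $[2.04,8]$. The left side minus the right side first increases and then decreases, and it exceeds 6 at both ends; see Table \ref{table1}.

\begin{table}[ht]
\caption{The two sides of \eqref{eqfalse}} \label{table1}
\begin{tabular}{c|cccccc}
\hline
$\alpha$ & 2.04 & 2.5 & 3 & 4 & 6 & 8\\
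\hline
left & 66.3 & 129.4 & 190.1 & 273.3 & 324.1 & 311.0\\
right & 59.6 & 75.0 & 91.7 & 125.2 & 192.1 & 259.1\\
\hline
\end{tabular}
\end{table}

Second, assume that $\alpha>8$, so that $T>64$. Apply \eqref{eqlower} with $T'$ in place of $T$, multiply by $T'$, and integrate over $T/2\le T'\le T-3$. On the left, use $T'|\psi_{T'}(u)|\le3(T'-u)$ and $\int_0^\infty3ye^{-y/8}dy=192$. On the right, the integrand is at least $48-\frac14T'e^{-T'/8}\log d$, because $T'\ge32$. Since $\int_{32}^\infty ye^{-y/8}dy<5.87$, we get
$$
\sum_{11.7<u\le T-3}\frac{\Lambda_K(k)}k\ge\frac{48(T/2-3)-3T}{192}\ge0.109T-0.75.
$$
In this range $kW(k)\ge44$ by \eqref{eqW}. Proposition \ref{propsieve} then gives $4.79T-33\le4.19T-8.7$, which is false for $T>64$.
\end{proof}

\section{Exceptional integers up to $4\cdot10^{12}$} \label{secsmall}

Throughout this section, $n\le4\cdot10^{12}$.

\subsection{Counting representations}

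Put $Y=\sqrt{n/14580}$. We distinguish {\it case A}, where $n\not\equiv5\pmod8$, from {\it case B}, where $n\equiv5\pmod8$. Let $Z=Y$ in case A and $Z=Y/2$ in case B, and put $X=270Z^2$. Thus $X=n/54$ or $X=n/216$, respectively.

Let $\CC$ be the set of positive integers $c$ for which $m_c=(n-5c^2)/27$ is a sum of two integer squares. Every $c\in\CC$ is less than $54Y$. Let $m_c^*$ be the largest divisor of $m_c$ composed of primes $\equiv1\pmod4$, and let $\tau$ be the divisor function. Then $m_c$ has $4\tau(m_c^*)$ representations as a sum of two squares. So Lemma \ref{lemconc} gives
\begin{equation} \label{eqU}
U:=\sum_{c\in\CC}\tau(m_c^*)=\frac h4=\frac{135}\pi\,Y\,L(1,\chi).
\end{equation}
We shall show that $U$ is smaller than this.

Let $\PP$ consist of 37 and the primes $p\ge113$ with $p\equiv1\pmod4$. Let $q$ be the product of the primes $p\mid n$ with $p\equiv1\pmod4$ and $p\notin\PP$. A prime dividing $m_c^*$ is different from 5 and has $\chi(p)\ne-1$. By Lemma \ref{lemsmallp}, for every $c\in\CC$ we therefore have $q\mid c$ and $m_c^*=qm_c'$, where $m_c'$ is composed of primes in $\PP$.

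Call a pair $(\delta,J)$ {\it admissible} if it is $(2,1)$, or it is $(1,2)$ and we are in case A, or it is $(1+2^{-I},2I+2)$ with $I\ge1$ and we are in case B.

\begin{lem} \label{lemcount}
We have $m_c^*\le X$ for all $c\in\CC$. Let $(\delta,J)$ be admissible.
\begin{enumerate}[(i)]
\item If $\gcd(k,6)=1$, a union of $\varrho$ classes modulo $k$ that is stable under $c\mapsto-c$ contains at most $\varrho(\delta Y/k+J)$ elements of $\CC$, and also at most $\varrho\lceil2Y/k\rceil$.
\item $4|\CC|\le2.568\,\delta Y+52J$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lemshape}, $m_c$ is even and $c\equiv n\pmod2$. In case B this gives $8\mid m_c$. Hence $m_c^*\le X$.

We claim that there are at most $J$ arithmetic progressions, with moduli of the form $27\cdot2^j$ and total density $\delta/108$, whose union contains $c$ or $-c$ for each $c\in\CC$. Since $c\equiv\pm c_0\pmod{27}$, one progression modulo 54 works for $(2,1)$. For the other pairs, we use the fact that the odd part of $m_c$ is $1$ modulo 4.

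If $n$ is even, then $m_c\equiv2\pmod8$, which determines $c$ modulo 4. If $n\equiv1\pmod8$, then $m_c\equiv4\pmod{16}$, which determines $\pm c$ modulo 8. In case B, write $n=5\xi^2$ with $\xi\in\z_2^\times$, and choose the sign of $c$ so that $c=\xi+2^jt$ with $j\ge2$ and $t\in\z_2^\times$. Then $27m_c=-5\cdot2^{j+1}t(\xi+2^{j-1}t)$, so $j$ determines $t$ modulo 4. Take one class modulo $2^{j+2}$ for each $j$ with $2\le j\le I+1$, together with the class of $\xi$ modulo $2^{I+2}$. Combining each with the two classes modulo 27 proves the claim.

In each progression, the number of terms in $(-54Y,54Y)$ lying in a given class modulo $k$ differs from its expected value by at most 1, and is at most the ceiling of that value. This gives (i).

For $p=7,11$, Lemma \ref{lemsmallp} shows that $5c^2\equiv n$ has two roots modulo $p$ and two modulo $p^2$. For $c\in\CC$, either $p\nmid m_c$ or $p^2\mid m_c$. Inclusion and exclusion gives
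$$
|\CC|\le\left(\frac{45}{77}+\frac2{49}+\frac2{121}\right)\delta Y+(9+2+2)J,
$$
which implies (ii).
\end{proof}

We also need a bound for $\tau$ in terms of small prime factors, in the spirit of \cite{La}. When $X>1$, put
$$
w(p)=\left(12-\frac{32\log p}{\log X}\right)_+.
$$

\begin{lem} \label{lemtau}
Let $m$ be composed of primes in $\PP$.
\begin{enumerate}[(i)]
\item If $m$ is less than $37^2\cdot113$, $37^2\cdot113^2$, $37^2\cdot113^3$ or $37\cdot113^4$, then $\tau(m)$ is at most $4$, $8$, $16$ or $24$, respectively.
\item If $1<m\le X$, then $\tau(m)\le4+\sum_{p\mid m}w(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by listing the possible exponents. For (ii), write $m=\prod p^{e_p}$, with $\omega$ distinct prime factors and $\Omega=\sum e_p$. Since $m\le X$, the sum $\sum_{p\mid m}w(p)$ is at least each of
$$
\frac{12\Omega-32}{\max e_p}\qquad\text{and}\qquad12\omega-32+\sum_{p\mid m}(e_p-1)\frac{32\log p}{\log X}.
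$$
We may assume $\Omega\ge3$. As $X<7.41\cdot10^{10}$, we have $\Omega\le6$, and the only exponent patterns with $\Omega=6$ are $(6)$, $(5,1)$, $(4,2)$, $(4,1,1)$ and $(3,3)$. The first bound is at least $\tau(m)-4$ for every pattern except $(2,1,1,1)$, $(3,1,1)$, $(4,1,1)$ and $(4,2)$. For these, $\tau(m)-4$ equals $20$, $12$, $16$ and $11$. Now $32\log p/\log X$ exceeds $4.6$ for $p=37$ and exceeds $6$ for $p\ge113$. So the second bound gives $20.6$, $13.2$, $17.8$ and $11.8$, respectively.
\end{proof}

We record the resulting bounds for $U$. Suppose first that $q>1$. All primes dividing $m_c^*$ are at least 13, so $\tau(m_c^*)\le X^{0.271}\le4.56\,Y^{0.542}$. Also $\tau(q)/q\le2/13$. If $\tau_0$ is an upper bound for the numbers $\tau(m_c')$, where $m_c'\le X/13$, then Lemma \ref{lemcount}(i) with $k=q$ gives
\begin{equation} \label{eqq}
U\le\frac{2\delta\tau_0}{13}\,Y+4.56\,J\,Y^{0.542}.
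\end{equation}

Suppose next that $q=1$ and $X>1$. For $p\in\PP$, the congruence $5c^2\equiv n\pmod p$ has $1+\chi(p)$ roots. So the two lemmas give
\begin{equation} \label{eqone}
U\le4|\CC|+Y\sum_{p\in\PP}\frac{1+\chi(p)}p\,\kappa_p,\qquad\kappa_p=w(p)\min_{(\delta,J)}\left(\delta+\frac{Jp}Y\right),
\end{equation}
where the minimum is over admissible pairs. Only primes $p<X^{3/8}$ contribute. Maximizing $p\,w(p)$ over real $p$, we find
\begin{equation} \label{eqeta}
p\,w(p)\le\frac{32X^{3/8}}{e\log X}\le\eta Z,\qquad\text{where}\ \ \eta=\frac{96.1}{Z^{1/4}\log X}.
\end{equation}
Hence $\kappa_p\le w(p)+2\eta$ in case A, and $\kappa_p\le2w(p)+\eta/2$ in case B.

\subsection{The range $n\le5\cdot10^{10}$}

\begin{prop} \label{propsmall}
There is no exceptional integer $n\le5\cdot10^{10}$.
\end{prop}

\begin{proof}
Here $d<2^{40}$, so Theorem \ref{thmtable} and \eqref{eqU} give $U>7.3Y$. We obtain a contradiction in each of five cases.

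\smallskip
\noindent({\bf 1}) Assume that $q>1$. If $Y>6.5$, then \eqref{eqq} with $(\delta,J)=(2,1)$ and $\tau_0=16$ gives $U<6.9Y$. If $Y\le6.5$, then $|\CC|\le1$. For $0.9\le Y\le 6.5$ we get $U\le4.56\,Y^{0.542}<4.8Y$. For $Y<0.9$ we have $X<13\cdot17$, so $U\le2$, while $n\ge5\cdot13^2+54\cdot13$ gives $Y>0.32$.

From now on, $q=1$.

\smallskip
\noindent({\bf 2}) Assume that $X<113^2$. Then $\tau(m_c^*)\le4$, and $\tau(m_c^*)\le2$ unless $37\mid m_c$. So
$$
U\le2(2Y+1)+4\left(\frac{2Y}{37}+1\right),
$$
which is less than $7.3Y$ for $Y\ge2$. If $Y<2$, then $X<37^2$, so $U\le2\lceil2Y\rceil$. This is less than $7.3Y$ for $Y\ge0.55$.

Let $Y<0.55$. Then $m_c<164$, so $\tau(m_c^*)=1$ unless $m_c\in\{74,148\}$. All the $m_c$ are congruent modulo 5, so this happens for at most one $c$, and only if $Y>0.37$. Thus $U\le3$ for $Y>0.5$, $U\le2$ for $0.37<Y\le0.5$, and $U\le1$ otherwise. It follows that $7.3Y<1$, and hence $n<274$. By Lemma \ref{lemshape}, $n\in\{74,113,134,221,233\}$. For each of these $\chi(7)=1$, contrary to Lemma \ref{lemsmallp}.

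\smallskip
\noindent({\bf 3}) Assume that $113^2\le X<37^2\cdot113$, so that $Z>6.87$. The pair $(1,2)$ in case A and the pair $(9/8,8)$ in case B give
\begin{equation} \label{eqC}
4|\CC|\le\left(4.5+\frac{16}Z\right)Y.
\end{equation}
Since $\tau(m_c^*)\le4$, we get $U<6.9Y$.

\smallskip
\noindent({\bf 4}) Assume that $X\ge37^2\cdot113$ and $Z<250$, so that $Z>23.9$. Then $\tau(m_c^*)\le8$, and $\tau(m_c^*)\le4$ unless $m_c$ has a prime factor $p\in\PP$ with $p\le X^{1/3}$. These primes are the first $j$ terms of
$$
37,\ 113,\ 137,\ 149,\ 157,\ 173,\ 181,\ 193,\ 197,\ 229,\ 233,\ 241
$$
for some $j$. Inspection of the list shows that $j\le Z/18$ and $\sum2/p<0.182$. By \eqref{eqC},
$$
U\le4|\CC|+8\sum_p\left(\frac{2Y}p+1\right)\le(5.17+1.46+0.45)Y<7.1Y.
$$

\smallskip
\noindent({\bf 5}) Assume that $Z\ge250$. Then $\eta\le1.46$. We have $\log X\le20.65$ in case A and $\log X\le19.27$ in case B, so only primes below 2310 occur in \eqref{eqone}. By Table \ref{table2}, $\sum2/p\le0.52$ over these primes, and $\sum2w(p)/p$ is at most $1.77$ in case A and $1.45$ in case B.

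\begin{table}[ht]
\caption{Upper bounds over the primes of $\PP$ in each range} \label{table2}
\begin{tabular}{c|ccccc}
\hline
$p$ & 37 & 113--200 & 200--400 & 400--1000 & 1000--2310\\
\hline
$\sum2/p$ & 0.055 & 0.102 & 0.108 & 0.134 & 0.120\\
$w(p)$, case A & 6.41 & 4.68 & 3.80 & 2.72 & 1.30\\
$w(p)$, case B & 6.01 & 4.16 & 3.21 & 2.06 & 0.53\\
\hline
\end{tabular}
\end{table}

Apply Lemma \ref{lemcount}(ii) with $(1,2)$ in case A, where $Y\ge250$, and with $(9/8,8)$ in case B, where $Y\ge500$. Then \eqref{eqone} gives
$$
\frac UY\le\begin{cases}2.99+1.77+2.92\cdot0.52<6.3&\text{in case A},\\ 3.73+2.90+0.73\cdot0.52<7.1&\text{in case B}.\end{cases}
$$
This again contradicts $U>7.3Y$.
\end{proof}

\subsection{The range $5\cdot10^{10}<n\le4\cdot10^{12}$}

\begin{prop} \label{propmid}
There is no exceptional integer with $5\cdot10^{10}<n\le4\cdot10^{12}$.
\end{prop}

\begin{proof}
Here $Y>1851$. By \eqref{eqU} and Proposition \ref{propL},
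\begin{equation} \label{eqb}
U\ge\theta e^SY,\qquad\text{where}\ \ \theta=\begin{cases}4.22&\text{if}\ \ Y\le4000,\\4.14&\text{if}\ \ Y>4000.\end{cases}
\end{equation}
If $q>1$, use \eqref{eqq} with $(\delta,J,\tau_0)=(1,2,24)$ in case A and $(9/8,8,16)$ in case B. These values of $\tau_0$ are allowed by Lemma \ref{lemtau}(i). We get $U<4Y$, contrary to \eqref{eqb}.

Now let $q=1$. Note that $X^{3/8}<12000$. We claim that
\begin{equation} \label{eqkappa}
\kappa_{37}\le9.2,\qquad\kappa_p\le7.5\ \ (p\ge113),\qquad\kappa_p\le6\ \ (p>3000).
\end{equation}
In case A, we have $20.64\le\log X\le25.03$ and $\eta\le0.71$. In the three ranges of \eqref{eqkappa}, $w(p)$ is at most $7.39$, $5.96$ and $1.77$. The claim follows from $\kappa_p\le w(p)+2\eta$.

In case B, we have $19.25\le\log X\le23.65$ and $\eta\le0.92$. In the three ranges, $w(p)$ is at most $7.12$, $5.61$ and $1.17$. Put $y=8p/Y$. Since $X=67.5Y^2$,
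$$
w(p)\le\left(-4+\frac{133.94-32\log y}{\log X}\right)_+.
$$
If $y\ge1$, then $w(p)\le2.96$, and the claim follows from $\kappa_p\le2w(p)+\eta/2$. This covers all $p>3000$. If $y<1$, we use $\kappa_p\le w(p)(9/8+y)$. For $p=37$ we have $y\le0.16$, so $\kappa_{37}\le9.2$. For $p\ge113$ and $y\le0.21$, we get $\kappa_p\le5.61\cdot1.335<7.5$. For $0.21\le y<1$, we get
$$
\kappa_p\le(2.96-1.67\log y)\left(\frac98+y\right).
$$
The right side is decreasing in $y$, and is less than $7.5$ at $y=0.21$. This proves \eqref{eqkappa}.

Lemma \ref{lemcount}(ii), with $(1,2)$ in case A and $(33/32,12)$ in case B, gives $4|\CC|\le2.65Y+624$. Since $(9.2-7.5)\cdot2/37<0.1$, it follows from \eqref{eqone} and \eqref{eqkappa} that
$$
\frac UY\le2.75+\frac{624}Y+7.5S.
$$
For every real $S$ we have $\theta e^S-7.5S\ge7.5(1+\log(\theta/7.5))$. Hence \eqref{eqb} implies
$$
7.5\left(1+\log\frac\theta{7.5}\right)\le2.75+\frac{624}Y.
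$$
If $Y\le4000$, the left side exceeds $3.18$ and the right side is less than $3.09$. If $Y>4000$, the left side exceeds $3.04$ and the right side is less than $2.91$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Propositions \ref{proplarge}, \ref{propsmall} and \ref{propmid}, there is no exceptional integer. The theorem now follows from Proposition \ref{propred}.
\end{proof}

\end{document}
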